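\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[subsection]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mat}{\mathcal{M}_r(\C)}
\newcommand{\orb}[1]{\mathcal{S}(#1)}
\newcommand{\orbu}[1]{\mathcal{U}(#1)}
\newcommand{\dist}{\mathcal{D}_r^*(\C)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{\textbf{An elementary proof of the convergence of the iterated Aluthge
transforms of a matrix}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Aluthge transform of a complex $r\times r$ matrix with polar decomposition
$T=U|T|$ is $\Delta(T)=|T|^{1/2}U|T|^{1/2}$. Using stable manifold theory,
Antezana, Pujals and Stojanoff showed that the iterates $\Delta^n(T)$ converge
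when $T$ is diagonalizable. They also showed that the limit is a $C^\infty$
function of $T$ on the similarity orbit of a diagonalizable matrix and on the
set of invertible matrices with $r$ distinct eigenvalues. We give a short
elementary proof, based on an exact linear recursion for the skew-Hermitian
parts of the spectral projections. The argument applies without change to
non-diagonalizable matrices, and it improves $C^\infty$ to real analytic.
\end{abstract}

\section{Introduction}

Write a complex $r\times r$ matrix in polar form as $T=U|T|$. Its
\emph{Aluthge transform}, introduced in \cite{Al}, is
$\Delta(T)=|T|^{1/2}U|T|^{1/2}$. This map keeps the characteristic polynomial
and fixes the normal matrices. Jung, Ko and Pearcy \cite{JKP0,JKP1} conjectured
that its iterates $\Delta^n(T)$ always converge. It was shown in \cite{JKP1}
and by Ando \cite{An} that all their limit points are normal, and Ando and
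Yamazaki \cite{AY} settled the case $r=2$.

The main theorem of Antezana, Pujals and Stojanoff in \cite{APS1} says that
$\Delta^\infty(T)=\lim_n\Delta^n(T)$ exists for every diagonalizable $T$, with
an exponential rate of convergence. It also says that $\Delta^\infty$ is of
class $C^\infty$ on the similarity orbit of each diagonal matrix, and on the set
$\dist$ of invertible matrices with $r$ distinct eigenvalues. Their proof
computes the derivative of $\Delta$ at a normal matrix, constructs an invariant
splitting for it, and applies the stable manifold theorem and the $C^r$-section
theorem. In \cite{APS2} the same authors proved convergence for all matrices,
by extending the stable manifolds to a basin of attraction and adding a
transversality argument. More recently, Izumi \cite{Iz} proved convergence for
continuous-time analogues of the iteration by Lyapunov analysis. His method
splits the flow into a triangular part and a unitary part, which he points out
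as an advantage of continuous time over the iteration.

Here we prove both convergence theorems, and the regularity statements of
\cite{APS1} with ``real analytic'' in place of ``$C^\infty$'', from a single
algebraic computation. Let $T$ be invertible, with distinct eigenvalues
$\lambda_j$ and spectral projections $P_j$. Put
\[
X=\sum_j\lambda_jP_j,\qquad K=\sum_j\lambda_j(P_j-P_j^*),
\]
so that $X=T$ when $T$ is diagonalizable, and $K=0$ when $T$ is normal. If $X'$
and $K'$ are the corresponding matrices for $\Delta(T)$, then \emph{exactly}
\[
X'=X+B_TK,\qquad K'=C_TK,
\]
where $B_T$ and $C_T$ are explicit linear operators, and $\|C_T\|<1$ when $T$
is normal. So $K$ decays geometrically along the iteration, and the increments
of $X$ are summable. The same geometric series converges for complex values of
the coordinates, which makes the limit analytic. We never compute the derivative
of $\Delta$, and we use no invariant manifolds. The only results taken without
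proof are the spectral theorem, the Riesz functional calculus, and Weierstrass'
theorem on uniform limits of holomorphic maps.

Several ingredients come from earlier work. The normality of limit points
\cite{JKP1,An} and the reduction to invertible matrices \cite{AMS} are known,
and we include short proofs. The idea of following the spectral projections
until they become orthogonal, through a map like $T\mapsto X$, is in
\cite{APS2}. The maps $f(T)\mapsto f(\Delta(T))$ and $f(T)\mapsto f(|T|U)$,
which are our $\Gamma$ and $V$ restricted to functions of $T$, were studied by
Foia\c{s}, Jung, Ko and Pearcy \cite{FJKP}. At a normal matrix, $C_T$ reduces to
the Hadamard multiplier found by differentiation in \cite[Section 4]{APS1}, so
our rate of convergence is the same as theirs. Proving analyticity by
complexification is a classical device. What is new, as far as we know, is the
exact recursion, valid away from the normal matrices, and the proof built on it.

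Section 2 contains the preliminaries. In Section 3 we state the recursion
(Theorem \ref{key}) and deduce convergence (Theorem \ref{conv}) and analyticity
(Theorem \ref{smooth}). The recursion is proved in Section 4. The Appendix
proves the lemma on analytic recursions used in Section 3.

\section{Preliminaries}

We regard the algebra $\mat$ of complex $r\times r$ matrices as a Hilbert space,
with $\langle Z,W\rangle=\tr(W^*Z)$ and norm $\|\cdot\|_2$. The operator norm of
a linear map is written $\|\cdot\|$. The similarity orbit and the unitary orbit
of a matrix $D$ are $\orb{D}$ and $\orbu{D}$.

A map defined on a subset of $\mat\cong\R^{2r^2}$ is called \emph{analytic} if,
near each point, it is the restriction of a real analytic map on an open subset
of $\mat$. Compositions of analytic maps are analytic, and an analytic map on a
submanifold such as $\orb{D}$ is of class $C^\infty$. By the Riesz functional
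calculus, $T\mapsto(T^*T)^s$ is analytic on the invertible matrices for every
real $s$. Hence so are $|T|^{\pm1/2}$, $U=T|T|^{-1}$ and $\Delta(T)$.

\subsection{Analytic recursions}

\begin{lem}\label{rec}
Let $b$ and $c$ be real analytic maps from a neighborhood of $x_*\in\R^d$ to the
real $d\times d$ matrices, with $\|c(x_*)\|<1$. There is a neighborhood
$\mathcal{W}$ of $(x_*,0)$ in $\R^d\times\R^d$ such that, for
$(x_0,v_0)\in\mathcal{W}$, the recursion
\begin{equation}\label{eq:rec}
x_{n+1}=x_n+b(x_n)v_n,\qquad v_{n+1}=c(x_n)v_n
\end{equation}
is defined for all $n$, and $x_n$ converges uniformly on $\mathcal{W}$ to a real
analytic function $h(x_0,v_0)$.
\end{lem}

\noindent The proof is in the Appendix.

\subsection{Spectral projections}\label{proj}

Given distinct nonzero numbers $\mu_1,\dots,\mu_k$, choose open discs
$O_1,\dots,O_k$ centered at them, whose closures are disjoint and do not contain
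$0$. Let $\Omega\subset\mat$ be the open set of matrices whose spectrum lies in
$\bigcup_jO_j$ and meets every $O_j$. For $T\in\Omega$ put
\[
P_j(T)=\frac1{2\pi i}\int_{\partial O_j}(z-T)^{-1}\,dz,\qquad
\lambda_j(T)=\frac{\tr(TP_j(T))}{\tr P_j(T)} .
\]
The $P_j=P_j(T)$ commute with $T$ and satisfy $P_iP_j=\delta_{ij}P_j$
(see \cite[Chapter I, \S5]{Ka}). The number $\lambda_j=\lambda_j(T)$ is the mean
of the eigenvalues of $T$ in $O_j$. A similarity of $T$ conjugates the $P_j$ and
leaves the $\lambda_j$ unchanged. Define analytic maps on $\Omega$ by
\[
X(T)=\sum_j\lambda_jP_j,\qquad K(T)=\sum_j\lambda_j(P_j-P_j^*).
\]
If $T$ is diagonalizable and has just one distinct eigenvalue in each disc, then
$X(T)=T$. If $T$ is normal, then $P_j=P_j^*$ and $K(T)=0$.

\subsection{Basic properties of the Aluthge transform}

For an invertible $T=U|T|$, define two linear operators on $\mat$:
\[
\Gamma Z=|T|^{1/2}Z\,|T|^{-1/2},\qquad VZ=U^*ZU .
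\]
Then $\Delta(T)=\Gamma T$ is similar to $T$. The operator $V$ is unitary. The
operator $\Gamma$ is positive definite, since the matrix units of an orthonormal
eigenbasis of $|T|$ are eigenvectors of $\Gamma$ with positive eigenvalues. If
$Z$ commutes with $T$, the equation $U|T|Z=ZU|T|$ gives
$|T|Z|T|^{-1}=U^*ZU$. That is,
\begin{equation}\label{eq:comm}
ZT=TZ\quad\Longrightarrow\quad VZ=\Gamma^2Z .
\end{equation}

\begin{lem}[\cite{JKP1,An}]\label{normal}
If $T$ is invertible, the sequence $\Delta^n(T)$ is bounded, and its limit points
are normal matrices with the characteristic polynomial of $T$.
\end{lem}

\begin{proof}
By \eqref{eq:comm},
$\|\Delta(T)\|_2^2=\langle\Gamma^2T,T\rangle=\langle VT,T\rangle\le\|T\|_2^2$.
Equality forces $VT=T$, that is, $|T|U=U|T|$, and then $T$ is normal. In
particular $\|\Delta^n(T)\|_2$ decreases to some $\ell$. A limit point $L$ has
the characteristic polynomial of $T$, so it is invertible and $\Delta$ is
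continuous at $L$. Thus $\|\Delta(L)\|_2=\ell=\|L\|_2$, and $L$ is normal.
\end{proof}

\begin{lem}[cf.\ \cite{AMS}]\label{sing}
Let $T\neq0$ be singular. With respect to $\C^r=(\ker T)^\perp\oplus\ker T$,
there is a matrix $R$ such that
\[
\Delta^{n+1}(T)=\Delta^n(R)\oplus0\qquad(n\ge0).
\]
If $T$ is diagonalizable, then so is $R$, and the eigenvalues of $R$ are the
nonzero eigenvalues of $T$, with the same multiplicities.
\end{lem}

\begin{proof}
In this decomposition $|T|=A\oplus0$ with $A$ positive definite, and
\begin{equation}\label{eq:block}
T=\begin{pmatrix}T_{11}&0\\T_{21}&0\end{pmatrix},\qquad
\Delta(T)=R\oplus0,\quad\text{where } R=A^{1/2}T_{11}A^{-1/2}.
\end{equation}
The first claim follows because $\Delta$ respects orthogonal direct sums. The
second follows because $T_{11}$ represents the map induced by $T$ on
$\C^r/\ker T$.
\end{proof}

\section{The sequence of iterates}

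\subsection{Convergence}

For $T\in\mat$ let
\[
\kappa(T)=\max_{\lambda\ne\mu}\
\left|\frac{\lambda}{|\lambda|}+\frac{\mu}{|\mu|}\right|\,
\frac{|\lambda|^{1/2}|\mu|^{1/2}}{|\lambda|+|\mu|},
\]
where $\lambda,\mu$ run over the nonzero eigenvalues of $T$, and $\kappa(T)=0$
if there is no such pair. This is the constant $k_D$ of \cite{APS1}. The first
factor is at most $2$, with equality only when $\lambda$ and $\mu$ have the same
argument. The second is at most $1/2$, with equality only when $|\lambda|=|\mu|$.
Hence $\kappa(T)<1$.

Everything will follow from the next theorem, which is proved in Section
\ref{proofkey}. Note that $\Delta(\Omega)\subseteq\Omega$.

\begin{teo}\label{key}
With the notation of Section \ref{proj}, there are linear operators $B_T$ and
$C_T$ on $\mat$, depending analytically on $T\in\Omega$, such that:
\begin{enumerate}
\item For every $T\in\Omega$,
\[
X(\Delta(T))=X(T)+B_TK(T),\qquad K(\Delta(T))=C_TK(T).
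\]
\item If $N$ is normal with spectrum $\{\mu_1,\dots,\mu_k\}$, then
$\|C_N\|=\kappa(N)$.
\end{enumerate}
\end{teo}

\begin{teo}\label{conv}
For every $T\in\mat$, the sequence $\Delta^n(T)$ converges to a normal matrix
$\Delta^\infty(T)$. If $T$ is diagonalizable and $\kappa(T)<\rho<1$, then
\[
\|\Delta^n(T)-\Delta^\infty(T)\|_2=O(\rho^n).
\]
\end{teo}

\begin{proof}
By Lemma \ref{sing} and induction on $r$, we may assume that $T$ is invertible.
Take its distinct eigenvalues as $\mu_1,\dots,\mu_k$, put $T_n=\Delta^n(T)$, and
fix $\rho\in(\kappa(T),1)$. By Lemma \ref{normal}, the $T_n$ lie in a compact
subset of $\Omega$, and their limit points are normal with spectrum
$\{\mu_1,\dots,\mu_k\}$. Hence $\|B_{T_n}\|$ is bounded and
$\|C_{T_n}\|\to\kappa(T)$. Theorem \ref{key} now gives
\[
\|K(T_n)\|_2=O(\rho^n),\qquad\text{and then}\qquad
\|X(T_{n+1})-X(T_n)\|_2=O(\rho^n).
\]
So $X(T_n)$ converges to some $N$, with error $O(\rho^n)$. Each limit point $L$
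of $(T_n)$ satisfies $L=X(L)$, and $X(L)=N$ by continuity. Therefore $T_n\to N$,
and $N$ is normal. If $T$ is diagonalizable, then $T_n=X(T_n)$ for all $n$, which
gives the rate.
\end{proof}

\subsection{Analyticity of the limit map}

\begin{teo}\label{smooth}
Let $\mathcal{M}$ be either $\dist$ or the orbit $\orb{D}$ of a diagonal matrix
$D$, invertible or not. Then $\Delta^\infty$ is analytic on $\mathcal{M}$, and
$\Delta^n\to\Delta^\infty$ uniformly on compact subsets of $\mathcal{M}$. In
particular, $\Delta^\infty$ is a $C^\infty$ retraction of $\orb{D}$ onto
$\orbu{D}$.
\end{teo}

\begin{proof}
Suppose first that $\mathcal{M}$ consists of invertible matrices. Fix
$T_0\in\mathcal{M}$ and take its distinct eigenvalues as $\mu_1,\dots,\mu_k$. The
matrix $N=\Delta^\infty(T_0)$ is similar to $T_0$, so it lies in
$\mathcal{M}\cap\Omega$. This set is $\Delta$-invariant, and its elements are
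diagonalizable with just one distinct eigenvalue in each disc. So $X(T)=T$ on it.
By Theorem \ref{key}, for $T\in\mathcal{M}\cap\Omega$ the sequences
\[
x_n=\Delta^n(T),\qquad v_n=K(\Delta^n(T))
\]
satisfy \eqref{eq:rec} in $\mat\cong\R^{2r^2}$, with $b(x)=B_x$ and $c(x)=C_x$.
Since $\|C_N\|<1$, Lemma \ref{rec} applies at $x_*=N$. Since $K(N)=0$, we have
$(T,K(T))\in\mathcal{W}$ for all $T$ in a relatively open neighborhood
$\mathcal{V}$ of $N$ in $\mathcal{M}\cap\Omega$. Thus $\Delta^n$ converges
uniformly on $\mathcal{V}$, and its limit
\begin{equation}\label{eq:limit}
\Delta^\infty(T)=h(T,K(T))\qquad(T\in\mathcal{V})
\end{equation}
is analytic. For some $m$, the analytic map $\Delta^m$ sends a neighborhood of
$T_0$ in $\mathcal{M}$ into $\mathcal{V}$. On that neighborhood the convergence
is uniform, and $\Delta^\infty=\Delta^\infty\circ\Delta^m$ is analytic.

Now let $D\ne0$ be singular (the case $D=0$ is trivial). For $T\in\orb{D}$, let
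$Q=Q(T)$ be the orthogonal projection onto $\ker T$. The rank is constant on
$\orb{D}$, so locally $Q$ is the Riesz projection of $T^*T$ for a fixed small
circle around $0$. Hence $Q$ is analytic on $\orb{D}$, and so is
$G=(T^*T+Q)^{1/4}$. By \eqref{eq:block} and Lemma \ref{sing},
\[
F(T):=(I-Q)\,GTG^{-1}+Q=R\oplus I
\]
defines an analytic map from $\orb{D}$ into the orbit of the invertible diagonal
matrix $D+Q(D)$, and
\[
\Delta^{n+1}(T)=\Delta^n(F(T))-Q(T).
\]
Both assertions therefore follow from the invertible case.

Finally, $\orbu{D}$ is the set of normal matrices with the characteristic
polynomial of $D$. So it contains $\Delta^\infty(\orb{D})$, and $\Delta$ fixes
each of its points.
\end{proof}

\section{Proof of Theorem \ref{key}}\label{proofkey}

\subsection{The recursion}

Fix $T\in\Omega$. Write $X=X(T)$, $K=K(T)$ and $Y=\sum_j\lambda_jP_j^*$, so that
$K=X-Y$. Primes denote the same objects for $\Delta(T)$.

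Since $\Delta(T)=\Gamma T$ and $\Gamma$ is a similarity, we have
$\lambda_j'=\lambda_j$ and $P_j'=\Gamma P_j$. By \eqref{eq:comm},
$VP_j=\Gamma^2P_j$. Take adjoints in these two formulas, using
$(\Gamma Z)^*=\Gamma^{-1}Z^*$ and $(VZ)^*=VZ^*$. This gives
$(P_j')^*=\Gamma^{-1}P_j^*$ and $VP_j^*=\Gamma^{-2}P_j^*$. Therefore
\[
X'=\Gamma X,\qquad K'=\Gamma X-\Gamma^{-1}Y,\qquad VK=\Gamma^2X-\Gamma^{-2}Y .
\]
It follows that
\begin{align}
(\Gamma+\Gamma^{-1})K'&=\Gamma^2X+X-Y-\Gamma^{-2}Y=(I+V)K,\label{eq:K}\\
(I+\Gamma)(X'-X)&=\Gamma^2X-X=\Gamma K'-K.\label{eq:X}
\end{align}
Next, let $\Pi Z=\sum_jP_j^*ZP_j$. Since
$P_j^*XP_j=\lambda_jP_j^*P_j=P_j^*YP_j$, we have $\Pi K=0$. Define
\[
C_T=(\Gamma+\Gamma^{-1})^{-1}(I+V)(I-\Pi),\qquad
B_T=(I+\Gamma)^{-1}(\Gamma C_T-I).
\]
The inverses exist because $\Gamma$ is positive definite. Both operators are
analytic in $T$, because $\Gamma$, $V$ and $\Pi$ are. Now \eqref{eq:K} says that
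$K'=C_TK$, and \eqref{eq:X} says that $X'=X+B_TK$. This proves item 1.

\subsection{The norm at a normal matrix}

Choose an orthonormal basis in which $N=\diag(d_1,\dots,d_r)$, and put
$u_p=d_p/|d_p|$. The matrix units $E_{pq}$ form an orthonormal basis of $\mat$.
For $T=N$ we have
\[
\Gamma E_{pq}=\frac{|d_p|^{1/2}}{|d_q|^{1/2}}\,E_{pq},\qquad
VE_{pq}=\overline{u_p}\,u_q\,E_{pq},\qquad
\Pi E_{pq}=\begin{cases}E_{pq}&\text{if }d_p=d_q,\\0&\text{if }d_p\neq d_q.\end{cases}
\]
So $C_NE_{pq}=0$ if $d_p=d_q$, and otherwise
\[
C_NE_{pq}=(1+\overline{u_p}\,u_q)\,
\frac{|d_p|^{1/2}|d_q|^{1/2}}{|d_p|+|d_q|}\,E_{pq}.
\]
Hence $\|C_N\|=\kappa(N)$, which is item 2. \qed

\begin{rem}
The abstract of \cite{APS1} speaks of all matrices with $r$ different
eigenvalues, but the result stated and proved there (Section 3.2) concerns the
invertible ones, as does Theorem \ref{smooth}. This restriction is necessary.
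Let $0<s<1$, $N=\diag(1,s^2)$ and $T=N+tE_{12}$ with $t$ real. Then
$K(T)=T-T^*=t(E_{12}-E_{21})$. Linearizing \eqref{eq:rec} at $(N,0)$ and summing
the geometric series shows that the derivative of $h$ there is
$(\xi,\eta)\mapsto\xi+B_N(I-C_N)^{-1}\eta$. On $E_{21}$, the operators $C_N$ and
$B_N$ act as the scalars $2s/(1+s^2)$ and $(s-1)/(1+s^2)$. So \eqref{eq:limit}
gives, with $\varepsilon=s^2$,
\[
\frac{\partial}{\partial t}\bigg|_{t=0}
\left[\Delta^\infty\begin{pmatrix}1&t\\0&\varepsilon\end{pmatrix}\right]_{21}
=\frac1{1-\sqrt\varepsilon}\,.
\]
The derivative of the right side is unbounded as $\varepsilon\downarrow0$. Thus
$\Delta^\infty$ is not $C^2$ on any neighborhood of $\diag(1,0)$ in
$\mathcal{M}_2(\C)$.
\end{rem}

\appendix
\section{Appendix: Proof of Lemma \ref{rec}}

Give $\C^d$ the Euclidean norm $|\cdot|$. A real matrix has the same operator
norm on $\C^d$ as on $\R^d$. Through their power series, $b$ and $c$ extend
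holomorphically to a ball $\{x\in\C^d:|x-x_*|<2\delta\}$. If $\delta$ is small,
then $\|b\|\le\beta$ and $\|c\|\le\rho$ on this ball, for some $\beta>0$ and
$0<\rho<1$. Consider the complex initial data with
\[
|x_0-x_*|<\delta,\qquad \beta|v_0|<(1-\rho)\delta .
\]
By induction on $n$,
\[
|x_n-x_*|<(2-\rho^n)\delta,\qquad |v_n|\le\rho^n|v_0|,\qquad
|x_{n+1}-x_n|\le(1-\rho)\delta\rho^n .
\]
So the recursion never leaves the ball, each $x_n$ is a holomorphic function of
$(x_0,v_0)$, and the sequence $x_n$ converges uniformly. By Weierstrass' theorem
the limit $h$ is holomorphic, and the derivatives of $x_n$ converge to those of
$h$. Restricting to real initial data proves the lemma. \qed

\end{document}
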